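\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{counter}{}[section]
\theoremstyle{plain}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[counter]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\unitobj}{\mathbf{1}}
\newcommand{\R}{\rho^{\mathrm{ra}}}
\newcommand{\lmod}[1]{{#1}\text{-}\mathsf{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\iHom}{\underline{Hom}}

\title[The right adjoint of the action functor]
{An elementary approach to the right adjoint of the action functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

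\begin{document}

\begin{abstract}
  Let $\M$ be a finite module category over a finite tensor category $\C$. A theorem of Shimizu expresses the right adjoint of the action functor $\C \to \Rex(\M)$ as the end $F \mapsto \int_{M \in \M} \iHom(M, F(M))$. It also says that this adjoint is exact when $\M$ is exact, and faithful when $\M$ is exact and indecomposable. We give a short self-contained proof. Exactness and faithfulness are both read off from one formula for the morphisms from a projective object to the end, and this formula follows from the five lemma and the Yoneda lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a finite tensor category over an algebraically closed field $k$, and let $\M$ be a finite left $\C$-module category. Write $\Rex(\M)$ for the category of $k$-linear right exact functors $\M \to \M$, and consider the \emph{action functor}
\begin{equation*}
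  \rho: \C \to \Rex(\M), \quad \rho(X) = X \otimes (-).
\end{equation*}
Shimizu's results on adjoint algebras, class functions and Hochschild cohomology of module categories \cite{Shi18} are applications of the following theorem.

\begin{theorem*}[{\cite[Theorem 3.4]{Shi18}}]
  The end $\R(F) = \int_{M \in \M} \iHom(M, F(M))$ exists for every $F \in \Rex(\M)$, and $\R$ is right adjoint to $\rho$. Furthermore:
  \begin{itemize}
  \item[(a)] $\R$ is exact whenever $\M$ is exact.
  \item[(b)] $\R$ is faithful whenever $\M$ is exact and indecomposable.
  \end{itemize}
\end{theorem*}

The first assertion is formal, and the difficulty lies in (a) and (b). In \cite{Shi18}, Part (a) is deduced from a characterization of the projective objects of $\Rex(\M)$ \cite[Lemma 2.5]{Shi18}, which comes from the equivalence $\Rex(\M) \approx \M^{\op} \boxtimes \M$. To apply it, one needs the results of Etingof and Ostrik \cite{EO04} that projective and injective objects coincide in $\C$ and in $\M$. Part (b) is then deduced from (a) and from the theorem of Etingof and Gelaki that $\rho$ is dominant \cite[Proposition 2.6]{EG17}. Here a further lemma \cite[Lemma 2.3]{EG17}, which again compares projectives with injectives, converts dominance into a statement about quotients.

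The purpose of this note is to prove the theorem directly from the definitions. Let $L_1, \dotsc, L_n$ be the simple objects of $\M$, with projective covers $Q_1, \dotsc, Q_n$. If $\M$ is exact and $P \in \C$ is projective, we construct an isomorphism
\begin{equation}
  \label{eq:main}
  \Hom_{\C}(P, \R(F)) \cong \bigoplus_{i = 1}^n \Hom_{\M}(P \otimes L_i, F(Q_i))
\end{equation}
natural in $F$. Part (a) then holds because $P \otimes L_i$ is projective. Part (b) holds because, for indecomposable $\M$ and suitable $P$, the object $P \otimes L_i$ maps onto $F(Q_i)$; we prove this fact too. The argument involves no injective objects, Deligne products, algebras in $\C$ or dominance theorem, and (b) no longer depends on (a).

Each step has antecedents. For the first assertion we follow the representability argument of \cite{Shi18}. The closest earlier result to Lemma~\ref{lem:projective}, which gives \eqref{eq:main}, is due to Mazorchuk and Miemietz \cite[Lemma 13]{MM16}: an exact endofunctor of a finite abelian category that sends simple objects to projective ones is given by a projective bimodule. Related criteria for bimodules appear in \cite{AR91,MMZ19}. Lemma~\ref{lem:projective} is an explicit form of that statement, obtained by the familiar method of comparing two exact functors on simple objects. Lemma~\ref{lem:generator} is known from \cite[Section 3]{EO04} (see also \cite[Section 7.6]{EGNO15}). We keep their idea of splitting exact sequences by tensoring with a projective object, but do not need their equivalence relation on simple objects. Our contribution is to observe that the explicit formula \eqref{eq:main} yields both (a) and (b), so that two short lemmas replace all the results listed in the discussion of \cite{Shi18} above.

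\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and recalls the definitions. In Section~\ref{sec:adjoint}, we prove the two lemmas and then the theorem (Theorem~\ref{thm:main}).

\section{Preliminaries}
\label{sec:prelim}

\subsection{Ends}

Let $S: \M^{\op} \times \M \to \C$ be a functor. A family of morphisms $\omega_M: X \to S(M, M)$, indexed by $M \in \M$, is \emph{dinatural} if
\begin{equation}
  \label{eq:dinatural}
  S(\id_M, f) \circ \omega_M = S(f, \id_N) \circ \omega_N
\end{equation}
for every $f: M \to N$. An \emph{end} of $S$ is an object representing the functor that sends $X \in \C$ to the set of such families \cite[IX.5]{ML98}.

\subsection{Finite abelian categories}

The field $k$ is algebraically closed, with no condition on its characteristic, and functors between $k$-linear categories are $k$-linear. We write $\lmod{B}$ for the category of finite-dimensional left modules over a finite-dimensional algebra $B$, and call a $k$-linear category \emph{finite abelian} if it is equivalent to one of this form. The next lemma is standard.

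\begin{lemma}
  \label{lem:representable}
  If $\mathcal{A}$ is a finite abelian category, then every left exact functor $T: \mathcal{A}^{\op} \to \lmod{k}$ is representable.
\end{lemma}
\begin{proof}
  Let $\mathcal{A} = \lmod{B}$. For an element $x$ of a module $X$, let $\hat{x}: B \to X$ be the map $b \mapsto b x$. Then $T(B)$ is a $B$-module by $b \cdot t = T(\hat{b})(t)$, and there is a natural map $T(X) \to \Hom_B(X, T(B))$ sending $t$ to $x \mapsto T(\hat{x})(t)$. It is bijective for $X = B$. Since both sides are left exact, a free presentation shows that it is bijective for all $X$.
\end{proof}

Let $\M$ be a finite abelian category. We fix representatives $L_1, \dotsc, L_n$ of its simple objects and projective covers $p_i: Q_i \to L_i$. As $k$ is algebraically closed,
\begin{equation}
  \label{eq:schur}
  \Hom_{\M}(Q_i, L_i) = k \, p_i
  \quad \text{and} \quad
  \Hom_{\M}(Q_i, L_j) = 0 \quad (i \ne j).
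\end{equation}
For $V \in \lmod{k}$ and $N \in \M$, the object $V \otimes_k N$ is a direct sum of $\dim V$ copies of $N$, and a morphism $V \otimes_k N \to N'$ amounts to a linear map $V \to \Hom_{\M}(N, N')$. The functor $(-) \otimes_k N$ is exact, since exact sequences of vector spaces split.

The category $\Rex(\M)$ is abelian: for $\M = \lmod{B}$, it is equivalent to the category of finite-dimensional $B$-bimodules. We need two facts about a morphism $\alpha: F \to F'$ in $\Rex(\M)$.
\begin{itemize}
\item[(R1)] \emph{If $\alpha$ is epic, then so is every $\alpha_M$.} Indeed, $M \mapsto \Coker(\alpha_M)$ is right exact, and the projection $c$ from $F'$ onto this functor satisfies $c \circ \alpha = 0$.
\item[(R2)] \emph{If $\alpha_{Q_i} = 0$ for all $i$, then $\alpha = 0$.} Indeed, every $M$ admits an epimorphism $q: Q \to M$ from a finite direct sum of $Q_i$'s. Then $F(q)$ is epic and $\alpha_M \circ F(q) = F'(q) \circ \alpha_Q = 0$.
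\end{itemize}

\subsection{Module categories}

Our conventions agree with \cite{Shi18}. Thus a \emph{finite tensor category} $\C$ is a finite abelian category with a rigid monoidal structure whose tensor product is bilinear and whose unit $\unitobj$ is simple. A left $\C$-module category $\M$ is \emph{finite} if it is finite abelian and the action is bilinear and right exact in each variable. The left dual $X^*$ of $X \in \C$ provides an adjunction
\begin{equation}
  \label{eq:dual}
  \Hom_{\M}(M, X \otimes N) \cong \Hom_{\M}(X^* \otimes M, N),
\end{equation}
so the functor $X \otimes (-)$ is in fact exact. By Lemma~\ref{lem:representable}, there is an \emph{internal Hom functor} $\iHom: \M^{\op} \times \M \to \C$ with an isomorphism
\begin{equation}
  \label{eq:ihom}
  \Hom_{\C}(X, \iHom(M, N)) \cong \Hom_{\M}(X \otimes M, N)
\end{equation}
natural in all three variables. We call $\M$ \emph{exact} if $P \otimes M$ is projective whenever $P \in \C$ is projective and $M \in \M$. We call it \emph{indecomposable} if it is not the direct sum of two non-zero module subcategories.

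\section{The right adjoint of the action functor}
\label{sec:adjoint}

In this section, $\C$ is a finite tensor category and $\M$ is a finite left $\C$-module category.

\subsection{The action of a projective object}

We first show that the action of a projective object on an exact module category can be rebuilt from its values on the simple objects.

\begin{lemma}
  \label{lem:projective}
  Suppose that $\M$ is exact, and let $P \in \C$ be projective. Then there is an isomorphism
  \begin{equation*}
    \Nat(\rho(P), F) \cong \bigoplus_{i = 1}^n \Hom_{\M}(P \otimes L_i, F(Q_i))
  \end{equation*}
  natural in $F \in \Rex(\M)$.
\end{lemma}
\begin{proof}
  Since $P \otimes L_i$ is projective, the epimorphism $\id_P \otimes p_i$ has a section $s_i: P \otimes L_i \to P \otimes Q_i$. The linear maps $f \mapsto (\id_P \otimes f) \circ s_i$ define a morphism
  \begin{equation*}
    \theta_M: \bigoplus_{i = 1}^n \Hom_{\M}(Q_i, M) \otimes_k (P \otimes L_i) \longrightarrow P \otimes M
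  \end{equation*}
  natural in $M \in \M$. For $M = L_j$, equation~\eqref{eq:schur} identifies the source with $P \otimes L_j$, and $\theta_M$ with $(\id_P \otimes p_j) \circ s_j = \id$. Both the source and the target are exact in $M$. By the five lemma and induction on the length of $M$, every $\theta_M$ is therefore invertible. Hence, naturally in $F$,
  \begin{align*}
    \Nat(\rho(P), F)
    & \cong \bigoplus_{i = 1}^n \Nat \big( \Hom_{\M}(Q_i, -), \, \Hom_{\M}(P \otimes L_i, F(-)) \big) \\
    & \cong \bigoplus_{i = 1}^n \Hom_{\M}(P \otimes L_i, F(Q_i)),
  \end{align*}
  where the last step is the Yoneda lemma.
\end{proof}

\subsection{The subcategory generated by an object}

Indecomposability enters only through the following lemma.

\begin{lemma}
  \label{lem:generator}
  Suppose that $\M$ is exact and indecomposable, and let $N \in \M$ be non-zero. Then every object of $\M$ is a quotient of $P \otimes N$ for some projective $P \in \C$.
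\end{lemma}
\begin{proof}
  Consider the full subcategories
  \begin{align*}
    \M' & = \{ M \in \M \mid \text{$M$ is a quotient of $X \otimes N$ for some $X \in \C$} \}, \\
    \M'' & = \{ M \in \M \mid \text{$\Hom_{\M}(X \otimes N, M) = 0$ for all $X \in \C$} \}.
  \end{align*}
  They have no non-zero object in common, and each simple object lies in one of them. In both definitions we may restrict to projective $X$, since $\C$ has enough projectives and $(-) \otimes N$ preserves epimorphisms. Both subcategories are closed under finite direct sums, the action of $\C$, and quotients. For $\M'$ this is clear. For $\M''$, use \eqref{eq:dual} for the action, and the projectivity of $X \otimes N$ for projective $X$ for quotients.

  Fix an epimorphism $P_0 \to \unitobj$ with $P_0$ projective, so that each $M \in \M$ is a quotient of $P_0 \otimes M$. The functor $P_0 \otimes (-)$ is exact and has projective values, so it turns short exact sequences into split ones. This has two consequences.

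  First, a subobject $K$ of $M$ is a quotient of $P_0 \otimes K$, and hence of $P_0 \otimes M$. Thus $\M'$ and $\M''$ are closed under subobjects. A morphism between an object of $\M'$ and an object of $\M''$, in either direction, then has its image in both subcategories, and so is zero.

  Second, $P_0 \otimes M$ is the direct sum of the objects $P_0 \otimes L$, where $L$ runs through the composition factors of $M$. Each summand lies in $\M'$ or in $\M''$. Taking images in $M$, we obtain $M = M' + M''$ with $M' \in \M'$ and $M'' \in \M''$. This sum is direct, because $M' \cap M''$ lies in both subcategories.

  Therefore $\M = \M' \oplus \M''$ as a module category. Since $0 \ne N \in \M'$, indecomposability gives $\M = \M'$.
\end{proof}

\subsection{Exactness and faithfulness of the adjoint}

We can now prove the theorem stated in the introduction.

\begin{theorem}
  \label{thm:main}
  The end
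  \begin{equation*}
    \R(F) = \int_{M \in \M} \iHom(M, F(M))
  \end{equation*}
  exists for every $F \in \Rex(\M)$, and $\R: \Rex(\M) \to \C$ is right adjoint to $\rho$. Furthermore:
  \begin{itemize}
  \item[(a)] $\R$ is exact whenever $\M$ is exact.
  \item[(b)] $\R$ is faithful whenever $\M$ is exact and indecomposable.
  \end{itemize}
\end{theorem}
\begin{proof}
  Under \eqref{eq:ihom}, a family $\omega_M: X \to \iHom(M, F(M))$ corresponds to a family $\beta_M: X \otimes M \to F(M)$, and condition \eqref{eq:dinatural} becomes $F(f) \circ \beta_M = \beta_N \circ (\id_X \otimes f)$. So the set of dinatural families is identified with $\Nat(\rho(X), F)$, naturally in $X$ and $F$. By (R2), this space embeds in $\bigoplus_i \Hom_{\M}(X \otimes Q_i, F(Q_i))$ and is thus finite-dimensional. It is left exact as a functor of $X \in \C^{\op}$, since each $(-) \otimes M$ is right exact. Lemma~\ref{lem:representable} now gives an object $\R(F)$ with
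  \begin{equation*}
    \Hom_{\C}(X, \R(F)) \cong \Nat(\rho(X), F)
  \end{equation*}
  naturally in $X$. This says both that $\R(F)$ is the required end and that $\R$ is right adjoint to $\rho$.

  Suppose from now on that $\M$ is exact. The adjunction and Lemma~\ref{lem:projective} give \eqref{eq:main}. Thus, for $\alpha: F \to F'$ in $\Rex(\M)$ and projective $P \in \C$, the map $\Hom_{\C}(P, \R(\alpha))$ is identified with the direct sum over $i$ of the maps
  \begin{equation}
    \label{eq:components}
    \Hom_{\M}(P \otimes L_i, F(Q_i)) \to \Hom_{\M}(P \otimes L_i, F'(Q_i)),
    \quad g \mapsto \alpha_{Q_i} \circ g.
  \end{equation}

  (a) Let $\alpha$ be epic. The maps \eqref{eq:components} are surjective, by (R1) and the projectivity of $P \otimes L_i$. Hence an epimorphism $P \to \R(F')$ with $P$ projective factors through $\R(\alpha)$, and so $\R(\alpha)$ is epic. As a right adjoint, $\R$ is also left exact. It is therefore exact.

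  (b) Let $\M$ be indecomposable and $\R(\alpha) = 0$, so that the maps \eqref{eq:components} vanish for all projective $P$. For each $i$, Lemma~\ref{lem:generator} provides a projective $P$ and an epimorphism $g: P \otimes L_i \to F(Q_i)$. From $\alpha_{Q_i} \circ g = 0$ we get $\alpha_{Q_i} = 0$. Hence $\alpha = 0$ by (R2).
\end{proof}

\begin{remark}
  The simplicity of $\unitobj$ was never used, so the proof applies unchanged to finite multitensor categories. The hypothesis on $k$ was used only through \eqref{eq:schur}.
\end{remark}

\begin{remark}
  For exact $\M$, formula \eqref{eq:main} also gives the composition factors of the end. If $P$ is the projective cover of a simple object of $\C$, then $\dim \Hom_{\C}(P, -)$ counts the multiplicity of that object. By \eqref{eq:main} and \eqref{eq:ihom}, we thus have
  \begin{equation*}
    [\R(F)] = \sum_{i = 1}^n \, [\iHom(L_i, F(Q_i))]
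  \end{equation*}
  in the Grothendieck group of $\C$.
\end{remark}

\end{document}
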